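# The Erlang Threshold for Bayesian Allocation of Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Niazadeh and Saberi gave a $1-O(\sqrt{\log k/k})$-competitive policy for Bayesian online assortment of reusable resources with inventories at least $k$. They asked for the optimal competitive ratio, and whether efficient policies can do better against the optimal online policy than against the expected LP. We show that the optimal ratio against the LP is $1-(\sqrt{2/\pi}+o(1))/\sqrt k$, and we attain it in polynomial time, for arbitrary nonstationary types and rental durations. We also show that avoiding a loss of order $1/\sqrt k$ against the optimal online policy is NP-hard. When customers may rent several products, the hardness matches the leading constant. If arrivals are also Poisson, the approximability threshold is exactly $1-B_k$ for every $k$, where $B_k$ is Erlang's loss probability at critical load.

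## 1. Model and results

### 1.1 Model

There are $T$ periods. Product $i$ has $c_i\ge k$ units. A customer of type $z$ may be offered any set $S$ of available products from a downward-closed family $\mathcal S_z$. She rents a random subset of $S$, which contains $i$ with probability $\phi_z(S,i)$. Choice is *substitutable*: $\phi_z(S,i)\ge\phi_z(S',i)$ whenever $i\in S\subseteq S'$. An instance is *single-purchase* if no customer rents more than one product.

Renting $i$ earns $r_{zi}\ge0$ and has an independent duration distributed as $D_{zi}\in\{1,2,\dots\}$. A unit rented in period $t$ with duration $D$ returns at the start of period $t+D$. The seller knows all distributions and observes types on arrival, but learns a duration only when the unit returns.

We consider two arrival models.

- **Discrete:** one customer arrives in each period $t$, independently of type $z$ with probability $\lambda_t(z)$.
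- **Poisson:** period $t$ is a unit time interval, during which each type $z$ arrives as an independent Poisson process of rate $\lambda_t(z)$.

The model of [1] is the discrete single-purchase model with a common family $\mathcal S_z=\mathcal S$.

Let OPT be the expected revenue of the optimal online policy. It is at most

$$
\begin{aligned}
\mathrm{LP}=\max_{y\ge0}\quad&\sum_{t,z,S,i}\lambda_t(z)\,y_{tzS}\,\phi_z(S,i)\,r_{zi}\\
\text{s.t.}\quad&\sum_{t\le\tau}\sum_{z,S}\lambda_t(z)\,y_{tzS}\,\phi_z(S,i)\,\mathbb P(D_{zi}>\tau-t)\le c_i&&\forall i,\tau,\\
&\sum_{S\in\mathcal S_z}y_{tzS}=1&&\forall t,z.
\end{aligned}
$$

As in [1], we assume an oracle that maximizes $\sum_iR_i\phi_z(S,i)$ over $S\in\mathcal S_z$ for given $R\ge0$. It separates the dual, so the LP is solvable in polynomial time. Running times are polynomial in the input size, the inventories and the number of customers, with arithmetic and standard sampling at unit cost.

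Define

$$B_k=\frac{k^k/k!}{\sum_{j=0}^k k^j/j!}.$$

Thus $B_1=1/2$ and $B_2=2/5$. The sequence decreases, because $1/B_k=\sum_{j=0}^k\prod_{l=0}^{j-1}(1-l/k)$. Stirling's formula and the central limit theorem give $\sqrt k\,B_k\to\sqrt{2/\pi}$.

### 1.2 Previous results

For discrete arrivals, Rusmevichientong, Sumida and Topaloglu [2] obtained half of OPT. To my knowledge, the best guarantee is that of Feng, Niazadeh and Saberi [1]: a fraction $\max\{1/2,\,1-O(\sqrt{\log k/k})\}$ of LP. For non-reusable resources, Alaei [3] obtained $1-1/\sqrt{k+3}$, and Jiang, Ma and Zhang [4] found the optimal ratio.

For *time-homogeneous Poisson* arrivals and long-run average revenue, Levi and Radovanović [5] obtained $1-B_k$. Aminian, Niazadeh and Nuti [6] identified $1-B_k$ as the optimal constant for stationary contention resolution and applied it to assortments under such arrivals. They announce a companion paper on nonhomogeneous Poisson arrivals. I have not seen it, and Theorem 2 below may overlap with it.

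Papadimitriou, Pollner, Saberi and Wajc [7] proved that OPT is PSPACE-hard to approximate within some constant for unit-inventory matching. I know of no previous hardness result of order $1/\sqrt k$ for large inventories.

### 1.3 New results

The main contributions are Theorems 1, 3 and 4.

**Theorem 1 (discrete arrivals).** For every $\varepsilon>0$ there are a constant $k_0$ and a randomized polynomial-time policy whose expected revenue, whenever $k\ge k_0$, is at least

$$\Big(1-\frac{\sqrt{2/\pi}+\varepsilon}{\sqrt k}\Big)\mathrm{LP}.$$

Conversely, for every $k$, the infimum of OPT/LP over single-product instances is at most $1-B_k$.

**Theorem 2 (Poisson arrivals).** For every $k$, a randomized polynomial-time policy earns at least $(1-B_k)\mathrm{LP}$. No policy guarantees a larger fraction.

**Theorem 3 (matching hardness).** Fix $k\ge1$ and $\varepsilon>0$, and allow customers to rent several products. In either arrival model, it is NP-hard to approximate OPT within a factor $1-B_k+\varepsilon$.

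**Theorem 4 (single-purchase hardness).** There is an absolute constant $c>0$ such that, for every fixed $k\ge6$, it is NP-hard to approximate OPT within $1-c/\sqrt k$ in the model of [1].

In the hard instances every inventory equals $k$ and the oracle runs in polynomial time. A policy's revenue on them can be estimated by simulation. So, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best fraction of OPT that efficient policies can guarantee is as follows.

| Setting | Best efficient guarantee |
|---|---|
| The model of [1] | $1-\Theta(1/\sqrt k)$ |
| Discrete arrivals, several products per customer | $1-(\sqrt{2/\pi}+o(1))/\sqrt k$ |
| Poisson arrivals, several products per customer | exactly $1-B_k$, for every $k$ |

Two questions remain open: the exact ratio for each fixed $k\ge2$ under discrete arrivals, and the best constant in Theorem 4. The constants depending on $\varepsilon$ in Theorem 1 are very large.

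**Method for Theorem 1.** A request that occurs with probability one is far from Poisson, and approximation errors must not grow with the horizon. We relax admission control to a convex problem and bound its value for Poisson input using an exactly stationary system. Gradient descent nearly solves the convex problem in a bounded number of steps. Its output is approximately a Lipschitz function of boundedly many sums of independent variables, so the central limit theorem transfers the bound to discrete input, uniformly in $T$. A multiscale correction then restores feasibility at lower-order cost.

## 2. Reduction to one product

This reduction follows [1]. The next lemma appears in [1] and, independently, in [8].

**Lemma 5.** Given $S\in\mathcal S_z$ and targets $0\le b_i\le\phi_z(S,i)$, one can efficiently sample $\tilde S\subseteq S$ with $\mathbb E\,\phi_z(\tilde S,i)=b_i$ for all $i\in S$.

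*Proof.* Draw $U$ uniformly from $(0,1)$ and let $S'=\{i\in S:b_i\ge U\phi_z(S,i)\}$. If $S'=S$, output $S$. Otherwise recurse on $S'$ with targets $\phi_z(S,i)$, which are valid by substitutability. By induction, $\mathbb E\,\phi_z(\tilde S,i)=\mathbb P(i\in S')\,\phi_z(S,i)=b_i$. ∎

Fix an optimal $y$. Give each product a *gate*, which is open or closed just before each arrival. When type $z$ arrives in period $t$:

1. Draw $S$ with probabilities $y_{tzS}$ and delete the closed products.
2. Apply Lemma 5 to the remaining set, with targets $\phi_z(S,i)$, and offer the result. Each rental is an *accepted request*.
3. For each closed $i\in S$, simulate a *rejected request* with probability $\phi_z(S,i)$, together with its duration.

A gate sees its own requests, their real or simulated returns so far, and its own coins. It must be closed when no unit is free.

Whatever the past and the gates' coins, this customer generates a request for $i$ with probability $\sum_Sy_{tzS}\phi_z(S,i)$. Hence the requests for one product, with their durations, are independent across periods and independent of the gate's coins. Under Poisson arrivals they form a Poisson process.

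In Sections 3 and 4 we fix one product and write $k$ for its inventory. This suffices because our guarantees improve with $k$. A request, accepted or not, is *alive* until its return date. Let $p_t(\tau)$ be the expected number of period-$t$ requests alive in period $\tau$, with $p_t(\tau)=0$ for $\tau<t$. Put $x_t=p_t(t)$. The LP gives $\sum_tp_t(\tau)\le k$.

Let $u_t$ be the share of this product's LP revenue earned in period $t$. The fraction of its LP revenue that the policy loses is

$$\sum_tu_t\,\mathbb P(\text{the gate is closed in period }t).\tag{1}$$

Under Poisson arrivals, the probability is averaged over the period.

## 3. An exactly stationary system

Starting from a simulated stationary state is an idea of [6]. The calculation below is a form of the classical partial balance property of loss systems.

Let $w:\mathbb Z_{\ge0}\to[0,1]$ be nonincreasing, with $w(0)=1$. Consider finitely many *cells*, with masses $m_c$ summing to $k$. Cell $c$ holds $n_c$ *tokens*, and $Y=\sum_cn_c$. The system is in *equilibrium* if the law of $(n_c)$ is proportional to

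$$w(Y)\prod_c\frac{m_c^{n_c}}{n_c!}.$$

In equilibrium, $\mathbb P(Y=j)\propto w(j)k^j/j!$. By the multinomial theorem, merging cells preserves equilibrium. So does splitting a cell, if its tokens choose parts independently with probabilities proportional to mass.

To *exchange* a cell of mass $x$, run the following process for one unit of time. Each old token of the cell leaves at an independent uniform time. New tokens arrive at Poisson rate $x$, and each is admitted with probability $w(Y+1)/w(Y)$. The admitted tokens form a new cell of mass $x$.

**Lemma 6.** An exchange preserves equilibrium, and $Y$ has its equilibrium law throughout.

*Proof.* Condition on the other cells, which hold $n$ tokens in total. At time $s\in[0,1)$, let $a$ count admitted new tokens and $b$ remaining old tokens. We claim that the law of $(a,b)$ is proportional to

$$P_s(a,b)=w(n+a+b)\,\psi_s(a,b),\qquad \psi_s(a,b)=\frac{(sx)^a((1-s)x)^b}{a!\,b!}.$$

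The total mass of $P_s$ does not depend on $s$, and the claim holds at $s=0$. The process is nonexplosive, so it suffices to check the forward equations. Each old token leaves at rate $1/(1-s)$.

The flow from $(a,b)$ to $(a+1,b)$ and the flow from $(a,b+1)$ to $(a,b)$ both equal $x\,w(n+a+b+1)\psi_s(a,b)$, so they cancel. The remaining net inflow to $(a,b)$ is

$$x\,w(n+a+b)\big[\psi_s(a-1,b)-\psi_s(a,b-1)\big]=\partial_sP_s(a,b).$$

Thus the system is in equilibrium at time $s$, with the cell divided into masses $sx$ and $(1-s)x$. Let $s\to1$. ∎

**The policy of Theorem 2.** Take $w(j)=\mathbf 1\{j\le k\}$. The gate withholds some idle units in a *reserve*. Tokens are rented or reserved units, and the gate is open exactly when $Y<k$. Initially the reserve is a single cell of mass $k$, sampled from equilibrium.

At the start of period $t$, there is a cell for each rental period $s<t$ and return date $d>t$, of mass $p_s(d-1)-p_s(d)$. Dates beyond $T$ are grouped together. The reserve has mass $f_t=k-\sum_{s<t}p_s(t)\ge x_t$.

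During period $t$, the gate releases each reserved unit with probability $x_t/f_t$ at a uniform time, where $0/0=0$. Together with the arriving requests, this is a split followed by an exchange. The gate has not used the new durations, so classifying the new tokens by return date is another split. Units returning at the start of period $t+1$ join the reserve, which is a merge.

By Lemma 6, the gate is closed with probability exactly $B_k$ at every instant. By (1), the policy earns at least $(1-B_k)\mathrm{LP}$. ∎

## 4. Discrete arrivals

Now there is at most one request at each time. Let $D_t$ be its duration, with $D_t=0$ if there is no request. The $D_t$ are independent. Put $X_t(\tau)=\mathbf 1\{t\le\tau<t+D_t\}$, so that $p_t(\tau)=\mathbb EX_t(\tau)$.

### 4.1 Making the expected load constant

Insert artificial steps and requests as follows.

- Steps $1,\dots,k$ each carry a sure request of duration $k$.
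- Steps $k+1,\dots,2k$ each carry a sure *filler* request.
- Each original period $t$ becomes $k$ artificial steps followed by one real step. Each original request returning at the start of period $t$ is declared to end at an independent uniformly chosen one of these artificial steps. If the expected number of such returns is $\rho\le k$, each artificial step independently carries a filler with probability $\rho/k$.
- At the real step, each living filler ends independently with probability $x_t/f_t$, with $f_t$ as in Section 3.

Just before that real step, the expected number of living fillers is $f_t$. So the expected arrivals and departures balance at every step after $k$. Durations remain independent, and the gate can simulate this process online. At real steps, the same original requests are alive as before.

From now on, indices denote steps, and $u_t=0$ on artificial steps. We have

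$$\sum_tp_t(\tau)=\min(\tau,k).\tag{2}$$

For $\tau\ge k$, define

$$\Xi_\tau=\sum_tX_t(\tau)-k,\qquad \mu_\tau(t)=\frac{p_t(\tau)}k,\qquad(\mu a)_\tau=\sum_t\mu_\tau(t)a_t.$$

Each $\mu_\tau$ is a probability distribution on steps $t\le\tau$. Rejecting request $t$ with probability $a_t/\sqrt k$ reduces the load at $\tau$ by about $\sqrt k(\mu a)_\tau$.

### 4.2 A control with small expected overflow

**Proposition 7.** Fix $A,\Lambda\ge1$ and $\delta\in(0,1)$. The following holds for all $k\ge k_0(A,\Lambda,\delta)$. Given weights $v_\tau\ge0$ on steps $\tau\ge k$ with $\sum_\tau v_\tau\le\Lambda$, the gate can compute random numbers $a_t\in[0,A]$ in polynomial time, before seeing request $t$, such that

$$\sum_tu_t\,\mathbb Ea_t+\sum_\tau v_\tau\,\mathbb E\Big(\frac{\Xi_\tau}{\sqrt k}-(\mu a)_\tau\Big)_+\le\sqrt{\frac2\pi}+\frac\Lambda{A^2}+\delta.$$

*Proof.* It suffices to obtain error $O(\Lambda\delta)+o(1)$ in place of $\delta$. Every $o(1)$ below tends to zero as $k\to\infty$ at a rate depending only on $A,\Lambda,\delta$.

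We compare two product spaces, with points $\omega=(\omega_t)$.

- In **world S**, $\omega_t$ consists of $D_t$ and an independent uniform sign $Z_t$. Set $W_t(\tau)=X_t(\tau)-p_t(\tau)+Z_tp_t(\tau)$.
- In **world P**, $\omega_t$ is a list of $K_t\sim\mathrm{Poisson}(1)$ independent copies of $D_t$. Set $W_t(\tau)=N_t(\tau)-p_t(\tau)$, where $N_t(\tau)$ counts the copies alive at $\tau$.

In both worlds, let $\xi_\tau=k^{-1/2}\sum_tW_t(\tau)$. The signs serve to match covariances.

Let $\mathcal F_s$ reveal, for each $t<s$, the value of $Z_t$ or $K_t$, and the value of $\min(D,s-t+1)$ for each duration $D$ in $\omega_t$. This is the survival history, through step $s$, of earlier requests. A *control* is a sequence of $\mathcal F_t$-measurable variables $a_t\in[0,A]$.

Let $\ell$ vanish on $(-\infty,-\delta]$ and have derivative $\ell'(y)=\min\{1,(1+y/\delta)_+\}$. Then $y_+\le\ell(y)\le y_++\delta$. In each world, define the convex functional

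$$\Phi(a)=\sum_tu_t\,\mathbb Ea_t+\sum_\tau v_\tau\,\mathbb E\,\ell\big(\xi_\tau-(\mu a)_\tau\big).$$

**Step 1: world P has a good control.** Put $\theta=A/\sqrt k$ and $w(j)=(1-\theta)^{(j-k)_+}$. In an exchange, a new token is then refused with probability $\theta\mathbf 1\{Y\ge k\}$. In equilibrium, $\mathbb P(Y=k+j)\le B_k(1-\theta)^j$ for $j\ge0$. Therefore

$$\theta\,\mathbb P(Y\ge k)\le B_k,\qquad \mathbb E(Y-k)_+\le B_k/\theta^2.\tag{3}$$

Start with $k$ auxiliary cells of mass one in equilibrium. At step $t\le k$, exchange auxiliary cell $t$. At step $t>k$, merge the cells that end at step $t$ and exchange the result. By (2), the outgoing mass is always $x_t$.

The new tokens are the nonzero copies of $D_t$, given independent uniform arrival times. After each step, split the new cell by end time. By Lemma 6, equilibrium holds throughout.

Let $\mathcal H_t$ be the history before step $t$, including the full durations of earlier copies. Let $h_t$ be $\theta$ times the conditional expectation, given $\mathcal H_t$, of the fraction of step $t$ during which $Y\ge k$. It depends only on the current token count and the number of outgoing tokens. These are determined by $\mathcal F_t$ and auxiliary randomness independent of $\omega$. Hence

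$$a_t^*=\sqrt k\,\mathbb E[h_t\mid\omega]$$

is a control, and (3) gives $\mathbb Ea_t^*\le\sqrt kB_k$.

Fix $\tau\ge k$. Let $Q_t$ count the refused copies from step $t$ that are alive at $\tau$. Then $\mathbb E[Q_t\mid\mathcal H_t]=p_t(\tau)h_t$. Also $Q_t$ is dominated by a Poisson variable of mean $\theta p_t(\tau)\le1$. The martingale sum $\zeta=\sum_t(Q_t-p_t(\tau)h_t)$ therefore satisfies $\mathbb E\zeta^2\le2\theta k=o(k)$.

The token count after step $\tau$ is $Y_\tau=\sum_t(N_t(\tau)-Q_t)$. Thus

$$\xi_\tau-(\mu a^*)_\tau=k^{-1/2}\,\mathbb E[Y_\tau-k+\zeta\mid\omega].$$

By Jensen's inequality and (3), its expected positive part is at most $\sqrt kB_k/A^2+o(1)$. Consequently

$$\Phi^{\mathrm P}(a^*)\le\sqrt{2/\pi}+\Lambda/A^2+\Lambda\delta+o(1).\tag{4}$$

**Step 2: a bounded number of gradient steps suffices.** Let $\nu_t=u_t+\sum_\tau v_\tau\mu_\tau(t)$, so $\sum_t\nu_t\le2\Lambda$. Use the inner product $\langle a,b\rangle=\sum_t\nu_t\mathbb E[a_tb_t]$. In either world, define

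$$g_t(a)=\frac1{\nu_t}\Big(u_t-\sum_\tau v_\tau\mu_\tau(t)\,\mathbb E\big[\ell'(\xi_\tau-(\mu a)_\tau)\mid\mathcal F_t\big]\Big),$$

with $g_t=0$ if $\nu_t=0$. Then $|g_t|\le1$. Convexity and the tower property give $\Phi(a)-\Phi(b)\le\langle g(a),a-b\rangle$ for all controls $a,b$.

Set $a^0=0$, and let $a_t^{l+1}$ be $a_t^l-\delta g_t(a^l)$ clipped to $[0,A]$. For every control $b$,

$$\|a^{l+1}-b\|^2\le\|a^l-b\|^2-2\delta\big(\Phi(a^l)-\Phi(b)\big)+2\Lambda\delta^2.$$

Let $L=\lceil A^2/\delta^2\rceil$ and $\bar a=L^{-1}\sum_{l<L}a^l$. Summing, and using $\|b\|^2\le2\Lambda A^2$, gives

$$\Phi(\bar a)\le\Phi(b)+2\Lambda\delta.\tag{5}$$

**Step 3: the iterates can be estimated by bounded recursion.** Recursive evaluation of gradient iterates is used for multistage programs in [9, 10]. Here it will also give a central limit theorem.

To *resample at $t$* is to draw $\omega'$ from the conditional law given $\mathcal F_t$. Fix an integer $M$. Estimate $a_t^{l+1}(\omega)$ as follows.

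1. Recursively estimate $a_t^l(\omega)$.
2. Repeat $M$ times, independently: draw $\tau$ with probability proportional to $v_\tau\mu_\tau(t)$, resample at $t$ to get $\omega'$, and draw $M$ independent steps $s\sim\mu_\tau$. Recursively estimate their values $a_s^l(\omega')$. Evaluate $\ell'$ at $\xi_\tau(\omega')$ minus the average of these estimates.
3. If $\beta$ is the average of the $M$ evaluations, perform the clipped update using $(u_t-(\nu_t-u_t)\beta)/\nu_t$ as the gradient.

If $\nu_t=u_t$, the gradient is known and item 2 is skipped.

Let $e_l$ be the supremum over $t,\omega$ of the expected absolute error at depth $l$. Since $\ell'$ is $1/\delta$-Lipschitz, we have $e_0=0$ and

$$e_{l+1}\le e_l+\delta\big(M^{-1/2}+\delta^{-1}(e_l+AM^{-1/2})\big)\le2e_l+2AM^{-1/2}.$$

Choose $M$, depending only on $A$ and $\delta$, so that $AM^{-1/2}\le\delta$ and $e_l\le\delta$ for all $l\le L$. Averaging over depths gives an estimator $\hat a_t$ of $\bar a_t$ whose expected absolute error is at most $\delta$ at every $\omega$. It makes a bounded number of recursive calls and reads $\omega$ only through $\mathcal F_t$.

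**Step 4: the two worlds have nearly the same value.** We claim that

$$\big|\Phi^{\mathrm S}(\bar a^{\mathrm S})-\Phi^{\mathrm P}(\bar a^{\mathrm P})\big|\le O(\Lambda\delta)+o(1).\tag{6}$$

In $\Phi(\bar a)$, replace each term $\bar a_t$ by $\hat a_t$. Replace each $(\mu\bar a)_\tau$ by the average of $M$ estimates $\hat a_s$ with $s\sim\mu_\tau$. Each expectation changes by at most $2\delta$.

Consider one such expectation, and condition on all step indices drawn in its recursion. Their law is independent of $\omega$ and is the same in both worlds. The integrand is now the same Lipschitz function, in both worlds, of finitely many values $\xi_\tau(\omega^b)$. The number of these values and the Lipschitz constant are bounded in terms of $A$ and $\delta$.

Here $b$ ranges over the nodes of a fixed rooted tree. The root is $\omega$, and each child is obtained from its parent by resampling at the step labelling their edge. Resampling preserves the marginal law and acts independently on different coordinates $t$. So the vector of arguments is a sum over $t$ of independent centered vectors, with entries $k^{-1/2}W_t^b(\tau)$.

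These vectors have the same covariances in the two worlds. To see this, fix $t$ and nodes $b,b'$.

- If an edge on the path between $b$ and $b'$ has label at most $t$, coordinate $t$ is drawn afresh there. The covariance is zero in both worlds.
- Otherwise $b$ and $b'$ share $Z_t$, respectively $K_t$. In world S, the shared sign adds $p_t(\tau)p_t(\tau')$ to $\operatorname{Cov}(X_t^b(\tau),X_t^{b'}(\tau'))$. Hence
$$\operatorname{Cov}\big(W_t^b(\tau),W_t^{b'}(\tau')\big)=\mathbb E\big[X_t^b(\tau)X_t^{b'}(\tau')\big].$$
In world P, each copy is resampled independently by the rule used for $D_t$ in world S. So $(N_t^b(\tau),N_t^{b'}(\tau'))$ is a sum of a Poisson(1) number of independent copies of $(X_t^b(\tau),X_t^{b'}(\tau'))$. Its covariance is the same expectation.

In both worlds $\mathbb E|W_t(\tau)|^3=O(p_t(\tau))$. By (2), the third absolute moments of the summand vectors total $O(k^{-1/2})$.

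Now apply Lindeberg's replacement argument. Smooth the Lipschitz function at scale $\eta$. This changes it by $O(\eta)$ and makes its third derivatives $O(\eta^{-2})$. Replace the summands one at a time. Their first two moments agree, so Taylor's theorem bounds the total change in expectation by $O(\eta+\eta^{-2}k^{-1/2})$. The constants depend only on $A$ and $\delta$. Taking $\eta=k^{-1/6}$ and summing with the weights $u,v$ proves (6).

**Step 5: removing the signs.** At each step $t$, the gate draws a fresh set of signs, combines them with the actual history, and outputs the world-S estimate $a_t=\hat a_t$. This takes polynomial time.

Given all durations $D$, the $a_t$ are independent, and $|\mathbb E[a_t\mid D]-\mathbb E[\bar a_t^{\mathrm S}\mid D]|\le\delta$. Since $\mu_\tau(t)\le1/k$, we have $\operatorname{Var}((\mu a)_\tau\mid D)\le A^2/k$. Finally, $\mathbb E[\xi_\tau\mid D]=\Xi_\tau/\sqrt k$.

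By Jensen's inequality, the left side of the proposition is at most $\Phi^{\mathrm S}(\bar a^{\mathrm S})+O(\Lambda\delta)+o(1)$. Apply (6), then (5) in world P with $b=a^*$, then (4). ∎

### 4.3 Removing the overflow

Fix a small $\gamma>0$, and let $k$ be large in terms of $\gamma$.

**Checkpoints.** For $k\le s\le\tau$, define the *turnover*

$$d(s,\tau)=\sum_{s<t\le\tau}p_t(\tau)=\sum_{t\le s}\big(p_t(s)-p_t(\tau)\big).$$

The two expressions agree by (2). They show that $d$ is nonincreasing in $s$ and nondecreasing in $\tau$. Also $d(\tau,\tau+1)\le1$, and $d(s,\tau)\le d(s,s')+d(s',\tau)$ for $s\le s'\le\tau$. The increment $\Xi_\tau-\Xi_s$ is a sum of independent centered terms bounded by one, with total variance at most $2d(s,\tau)$.

Set

$$A=\gamma^{-3},\qquad m_j=\gamma^4k\,4^{-j},\qquad\Delta_j=\gamma(2/3)^j\sqrt k,$$

and let $J$ be the last index with $m_J\ge k^{3/4}$.

For each level $0\le j\le J$, define checkpoints by $s_0=k$ and $s_{i+1}=\min\{\tau:d(s_i,\tau)\ge m_j\}$, with value $\infty$ if there is none. Since $d(k,2k)=k$, we have $s_1\le2k$. For $\tau\ge2k$ with $s_{i+1}\le\tau<s_{i+2}$, put $\sigma_j(\tau)=s_i$. Then

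$$m_j\le d(\sigma_j(\tau),\tau)\le3m_j.\tag{7}$$

Because $m_{j-1}=4m_j$, it follows that $\sigma_0(\tau)<\dots<\sigma_J(\tau)<\tau$.

With $\tau$ ranging over steps at least $2k$, define

$$
\begin{aligned}
P_0(t)&=\{\sigma_0(\tau):\sigma_0(\tau)<t\le\tau\},\\
P_j(t)&=\{(\sigma_{j-1}(\tau),\sigma_j(\tau)):\sigma_j(\tau)<t\le\tau\}\qquad(j\ge1).
\end{aligned}
$$

At each level, at most two indices $i$ satisfy $s_i<t<s_{i+2}$. A level-$j$ interval $[s_{i+1},s_{i+2})$ has internal turnover less than $m_j$, so it contains at most one checkpoint of level $j-1$. Hence $|P_0(t)|\le2$ and $|P_j(t)|\le4$.

**The gate.** Apply Proposition 7 with $\delta=\gamma$, $\Lambda=2\gamma^{-4}$ and $v_s=\gamma^{-4}\sum_{t:s\in P_0(t)}u_t$. Write $[y]=\min(y_+,k^{2/3})$, and set

$$q_t=\frac{7\gamma+a_t}{\sqrt k}+\sum_{s\in P_0(t)}\frac{[\,\Xi_s-\sqrt k(\mu a)_s\,]}{m_0}+\sum_{j=1}^J\sum_{(s',s)\in P_j(t)}\frac{[\,\Xi_s-\Xi_{s'}-\Delta_j\,]}{m_j}.\tag{8}$$

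This is known before request $t$, and $q_t=O(k^{-1/12})\le1$. Draw a fresh $R_t\sim\mathrm{Bernoulli}(q_t)$. The gate closes if $R_t=1$ or if no unit is free.

**The cost of the coins.** By Proposition 7, the first two terms of (8) contribute at most $(\sqrt{2/\pi}+O(\gamma))/\sqrt k$ to $\sum_tu_t\mathbb Eq_t$.

For $(s',s)\in P_j(t)$, (7) gives $d(s',s)\le12m_j$. Hence $\mathbb E(\Xi_s-\Xi_{s'})^4=O(m_j^2)$. Since $(y-\Delta)_+\le y^4/\Delta^3$, level $j$ contributes

$$O(m_j/\Delta_j^3)=O\big(\gamma(27/32)^j/\sqrt k\big).$$

Summing over levels gives, with an absolute implied constant,

$$\sum_tu_t\,\mathbb Eq_t\le\frac{\sqrt{2/\pi}+O(\gamma)}{\sqrt k}.\tag{9}$$

**The probability of a stockout.** We use Freedman's inequality [11]: a centered martingale with increments bounded by one and predictable variance at most $V$ exceeds $x$ with probability at most $\exp(-x^2/(2V+2x))$.

Fix a real step $\tau$, and write $\tau_j=\sigma_j(\tau)$. For large $k$, the following all hold with probability at least $1-1/k$:

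1. $|\Xi_{\tau_j}|\le k^{2/3}/2$ for all $j\le J$.
2. $\Xi_\tau-\Xi_{\tau_J}\le\gamma\sqrt k$.
3. $\sum_tR_tX_t(\tau)\ge\sum_tq_tp_t(\tau)-\gamma\sqrt k/2$.

Indeed, $J=O(\log k)$, and the respective variances are at most $k$, $O(k^{3/4})$ and $O(k^{11/12})$. For item 3, reveal the coins defining $a$ in advance and reveal $(D_t,R_t)$ at step $t$. Then $q_t$ is predictable, and $R_tX_t(\tau)$ has conditional mean $q_tp_t(\tau)$.

By item 1, the cap $k^{2/3}$ is inactive on the terms of (8) that come from $\tau_0,\dots,\tau_J$. The level-$j$ term appears in $q_t$ for every $t\in(\tau_j,\tau]$. By (7), these steps have total $p_t(\tau)$ at least $m_j$. All other terms are nonnegative, so

$$
\begin{aligned}
\sum_tq_tp_t(\tau)&\ge7\gamma\sqrt k+\sqrt k(\mu a)_\tau+\Xi_{\tau_0}-\sqrt k(\mu a)_{\tau_0}+\sum_{j=1}^J(\Xi_{\tau_j}-\Xi_{\tau_{j-1}}-\Delta_j)\\
&\ge\Xi_{\tau_J}+2\gamma\sqrt k.
\end{aligned}
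$$

The last line uses $\sum_{j\ge1}\Delta_j\le2\gamma\sqrt k$ and $(\mu a)_{\tau_0}-(\mu a)_\tau\le A\,d(\tau_0,\tau)/k\le3\gamma$.

Items 2 and 3 now give $\sum_t(1-R_t)X_t(\tau)<k$. This sum bounds the number of rented units, so a unit is free.

The gate is therefore closed at $\tau$ with probability at most $\mathbb Eq_\tau+1/k$. By (1) and (9), taking $\gamma$ small proves the guarantee in Theorem 1. ∎

## 5. Tightness against the LP

Let $q,H$ be positive integers and $T=Hkq$. Suppose one product has $k$ units and every rental lasts $kq$ periods. Let $f(n_1,\dots,n_T)$ be the maximum number of requests that can be served, in hindsight, when $n_t$ arrive in period $t$. Clearly $f\le kH$.

**Lemma 8.** For every $k$ and $\varepsilon>0$ there are $q,H$ such that

$$\mathbb Ef(n)\le(1-B_k+\varepsilon)kH$$

whenever the $n_t$ are independent nonnegative integer variables with $\mathbb En_t\le1/q$.

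*Proof.* The value $f(n)$ is the maximum of $\sum_ty_t$ over integer $0\le y\le n$ such that every window of $kq$ periods has sum at most $k$. Interval matrices are totally unimodular, so integrality can be dropped. Hence $f$ is concave and nondecreasing.

A concave nondecreasing function $g$ on $\mathbb Z_{\ge0}$ satisfies $g(n)\le g(0)+n(g(1)-g(0))$. Replacing the $n_t$ one at a time by independent Bernoulli$(1/q)$ variables therefore cannot decrease $\mathbb Ef$.

Acceptance times $t_1\le t_2\le\cdots$ are feasible exactly when $t_{j+k}\ge t_j+kq$. By induction, accepting whenever possible makes every $t_j$ as early as possible, so this rule attains $f$.

Rescale time by $kq$ and let $q\to\infty$. The expectation converges to the expected number of admissions on $[0,H]$ in a $k$-server loss system with Poisson rate $k$ and unit service times. By Erlang's formula, which holds for general service distributions [12], this is $(1-B_k+o(1))kH$ as $H\to\infty$. Choose $H$ and then $q$. ∎

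Take fee one and expected demand $1/q$ per period, in either arrival model. Then $\mathrm{LP}=T/q=kH$, while Lemma 8 bounds OPT. This completes Theorems 1 and 2.

## 6. Matching hardness: proof of Theorem 3

We adapt Feige's partition-system method [13] to schedules. A related convex-order argument is used for multi-coverage in [14].

We use the standard hardness of Label Cover [13, 15]. For every $\delta>0$ there are finite alphabets $\Sigma,\Sigma'$ for which the following is NP-hard. The input is a biregular bipartite graph $(U,V,E)$ with maps $\pi_e:\Sigma\to\Sigma'$. A labelling $\sigma$ satisfies $e=(u,v)$ if $\pi_e(\sigma(u))=\sigma(v)$. One must distinguish instances where some labelling satisfies every edge from those where no labelling satisfies more than a $\delta$ fraction.

Fix $k$ and $\varepsilon$. Take $q,H,T$ from Lemma 8, an integer $M\ge\varepsilon^{-2}$, and $\delta=\varepsilon/(T^4M^2)$. All are constants.

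**Construction.** A product is a triple $(\mathbf e,\alpha,\beta)$, where

- $\mathbf e=(e_1,\dots,e_T)$ is a sequence of edges with a common endpoint in $V$;
- $\alpha:\Sigma'\to\mathbb Z_q$ assigns a phase to each label;
- $\beta\in[M]^T$.

Each product has $k$ units. Their number $P$ is polynomial.

For each $u\in U$ and period $t$ there is a type $(u,t)$, arriving only in period $t$, at Poisson rate $M$. For $a\in\Sigma$ and $j\in[M]$, its *bundle* is

$$S_{u,t}(a,j)=\{(\mathbf e,\alpha,\beta):u\in e_t,\ \ \alpha(\pi_{e_t}(a))\equiv t\!\!\pmod q,\ \ \beta_t=j\}.$$

The customer may be offered any subset of one bundle. She rents everything offered, pays one per product, and keeps each for $kq$ periods.

By biregularity, each bundle has size $P/(|U|qM)$. Put $W=PkH$, which is the revenue from giving whole bundles to $M$ customers of every type. Since $\mathbb E|\mathrm{Poisson}(M)-M|\le\varepsilon M$, missing or surplus customers account for at most $\varepsilon W$ in expectation.

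**Completeness.** Suppose $\sigma$ satisfies every edge. Give the $j$th customer of type $(u,t)$, for $j\le M$, the bundle $S_{u,t}(\sigma(u),j)$. A product with common endpoint $v$ is rented at most once per period, and only in periods $t\equiv\alpha(\sigma(v))\pmod q$. Any $kq$ consecutive periods contain $k$ of these. The policy is feasible, so $\mathrm{OPT}\ge(1-\varepsilon)W$.

**Soundness.** Suppose no labelling satisfies more than a $\delta$ fraction. Fix any outcome of any policy, and count only the first $M$ customers of each type. For each of them, fix a bundle containing her rentals. Let $L_u$ be the set of labels used by these bundles at $u$, so $|L_u|\le TM$.

Choose a product uniformly at random. Its common endpoint is uniform in $V$, and its edges $e_t=(u_t,v)$ are independent and uniform given $v$. Call $\mathbf e$ *bad* if the sets $\pi_{e_t}(L_{u_t})$ are not pairwise disjoint.

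For fixed $t\ne t'$, let $\kappa$ be the probability that the two sets intersect. Label each $u$ uniformly from $L_u$. Label each $v$ by choosing a uniform incident edge $(u',v)$ and projecting an independent uniform member of $L_{u'}$. Use arbitrary labels for empty lists. This satisfies an expected fraction at least $\kappa/(TM)^2$ of the edges. Thus $\kappa\le(TM)^2\delta$, and

$$\mathbb P(\mathbf e\text{ is bad})\le T^4M^2\delta=\varepsilon.$$

Fix $\mathbf e$ that is not bad. Let $n_t$ be the number of counted period-$t$ customers whose bundle contains $(\mathbf e,\alpha,\beta)$. It depends only on $\beta_t$ and on the restriction of $\alpha$ to $\pi_{e_t}(L_{u_t})$. Over uniform $(\alpha,\beta)$, the $n_t$ are therefore independent, with $\mathbb En_t\le M/(qM)=1/q$.

The product earns at most $f(n)$ from the counted customers. Apply Lemma 8, and add the bad products and surplus customers:

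$$\mathrm{OPT}\le(1-B_k+3\varepsilon)W.$$

Since $\varepsilon$ is arbitrary, this proves the Poisson case.

For discrete arrivals, replace each period by a block of $|U|M$ periods containing exactly $M$ customers of each of its types. Set durations so that rentals in block $t$ return at the start of block $t+kq$. The same proof applies. ∎

## 7. Single-purchase hardness: proof of Theorem 4

Uncertain returns cost a product revenue in proportion to their standard deviation. It therefore pays to concentrate uncertain rentals on few products, and this is a hard packing problem.

We use Petrank's theorem [16]. There is $\varepsilon_0>0$ such that the following is NP-hard for three-dimensional matching on $N$ elements, each lying in a bounded number of triples. One must distinguish instances with a perfect matching from those where every matching covers at most $(1-\varepsilon_0)N$ elements.

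**Construction.** Let $m=2\lfloor k/6\rfloor$ and $h=3m/2$, so $2h\le k$. Each triple is a product with $k$ units. Arrivals are deterministic. A customer may be offered one product, and rents it surely if it is acceptable to her.

Phase 1 has two kinds of customers.

- Each element has $m$ *flexible* customers, who accept any triple containing it and pay $5/4$. Each returns her unit at the start of phase 2 with probability $1/2$, and otherwise keeps it to the end.
- Each triple has $k$ *long* customers, who accept only that triple, pay $1/2$, and keep their units to the end.

In phase 2, each triple has $h$ customers, who accept only that triple, pay one, and keep their units to the end.

**The revenue of one product.** Nothing random is observed during phase 1, so we may assume its assignment is deterministic. Suppose a product receives $n\le2h$ flexible customers and $b\le k-n$ long customers. With $X\sim\mathrm{Bin}(n,1/2)$, its best expected revenue is

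$$\frac54n+\frac b2+\mathbb E\min(h,\,k-b-n+X)=n+\frac{h+k}2-\frac12\,\mathbb E\big|X-(h+b+n-k)\big|.\tag{10}$$

Let $g(n)=\min_y\mathbb E|X-y|$ and $\rho_j=\binom{2j}j4^{-j}$. De Moivre's formula for the binomial mean deviation gives $g(2j-1)=g(2j)=j\rho_j$. For $1\le j\le h$,

$$\frac{\rho_j}{\rho_h}=\prod_{i=j+1}^h\Big(1+\frac1{2i-1}\Big)\ge1+\frac{h-j}{2h}.$$

For $n=2j$ we have $g(n)/n=\rho_j/2$. For $n=2j-1$ there is an extra factor of at least $1+1/(2h)$. Hence, for all $0\le n\le2h$,

$$g(n)\ge\frac{\rho_h}2\,n\Big(1+\frac{2h-n}{4h}\Big).\tag{11}$$

Let $C$ be $(h+k)/2$ times the number of triples, and put $V^*=C+Nm(1-\rho_h/4)=O(Nk)$.

**Completeness.** Given a perfect matching, assign $(n,b)=(2h,k-2h)$ to its triples and $(n,b)=(0,k-h)$ to the others. By (10), the revenue is $V^*$.

**Soundness.** By (10) and (11), the revenue is at most $C$ plus a contribution from each served flexible customer. If her product has $n$ flexible customers, her contribution is

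$$1-\frac{\rho_h}4\Big(1+\frac{2h-n}{4h}\Big).$$

Call a triple *heavy* if $n>5m/2$. A heavy triple receives more than half of the customers of each of its elements. So heavy triples are disjoint, and they receive at most $(1-\varepsilon_0)Nm$ flexible customers in total.

Every other flexible customer is either unserved or assigned to a product with $(2h-n)/(4h)\ge1/12$. In both cases she contributes at most $1-\rho_h/4-\rho_h/48$. Therefore

$$\mathrm{OPT}\le V^*-\frac{\varepsilon_0Nm\rho_h}{48}=V^*-\Omega(N\sqrt k),$$

using $\rho_h\ge1/(2\sqrt h)$ and $m\ge k/6$. Since $V^*=O(Nk)$, the relative gap is $\Omega(1/\sqrt k)$. ∎
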